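\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title[Moments of all derivatives]{Moments of the derivatives of characteristic polynomials, uniformly in the order and the exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an asymptotic formula for the $2k$-th moment, on the unit circle, of the $n$-th derivative of the characteristic polynomial of a random $N\times N$ unitary matrix. It holds for all real $k>0$ and all $1\le n<N$, provided only that $N$ and $n+k$ tend to infinity. The formula is elementary apart from a factor involving the Tracy--Widom distribution. It shows that the leading coefficients of the moments undergo a third order phase transition at $k=2n/3$.
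\end{abstract}

\maketitle

\section{Introduction}

The characteristic polynomial $\Lambda_A(z)$ of a random unitary matrix is the standard model for the Riemann zeta-function, and its moments predict those of $\zeta$ on the critical line [KS]. With $\zeta'$ in mind, Conrey, Rubinstein and Snaith [CRS] proved that
\[
\int_{U(N)}|\Lambda_A'(1)|^{2k}dA_N\sim b_kN^{k^2+2k}
\]
for each fixed positive integer $k$, and they evaluated $b_k$. It is now known [AGKW] that the limit
\[
b_{k,n}=\lim_{N\to\infty}N^{-k^2-2kn}\int_{U(N)}|\Lambda_A^{(n)}(1)|^{2k}dA_N
\]
exists for every fixed real $k>0$ and every fixed order $n$. (That paper differentiates in the angle, which changes only terms of lower order in $N$.)

Our problem is to remove the word ``fixed''. We find the asymptotics when $k$ and $n$ vary with $N$ in any way, outside the known case in which both stay bounded.

The answer is built from the following functions of $u\ge0$. Put
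\[
t=\tanh\tfrac u2,\quad \sigma=\sinh^2\tfrac u2,\quad R=\frac{N(N+2k)\sigma}{k^2},\quad \rho=\min(R,1).
\]
Thus $R=1$ at $u_c=\log(1+2k/N)$. Let
\[
M_0(u)=\begin{cases}
e^{kNu}(1-e^{-2u})^{-k^2},&u\ge u_c,\\
M_0(u_c)\big(\cosh\frac u2\big/\cosh\frac{u_c}2\big)^{N(N+2k)},&u\le u_c,
\end{cases}
\]
and $y_0=M_0'/(2kM_0)$. With $F_2$ the Tracy--Widom distribution function, let
\[
\kappa=\frac{kN(N+2k)}{2(N+k)^2},\quad s=(2\kappa^2)^{1/3}(R-1),\quad
\Psi(s)=F_2(s)e^{\max(0,-s)^3/12}.
\]
Finally, write $p=n/N$, $q=1-p$ and $\nu=Npq$.

\begin{theorem}
Let $k>0$ be real, let $1\le n<N$, and let $u>0$ be the solution of
\begin{equation}\label{saddle}
(1-e^{-u})\big(N/2+y_0(u)\big)=n.
\end{equation}
If $N\to\infty$ and $n+k\to\infty$, then
\[
\int_{U(N)}|\Lambda_A^{(n)}(1)|^{2k}dA_N\sim
\mathcal C\,\Psi(s)M_0(u)\bigg(\frac{N!\,p^nq^{N-n}e^{Nu/2+\mathcal E}}{(N-n)!\,(e^u-1)^n}\sqrt{\frac\nu V}\,\bigg)^{2k}.
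\]
The quantities $V$, $\mathcal E$ and $\mathcal C$ are given explicitly in \eqref{V}--\eqref{C}. They satisfy $V\asymp\nu$, $k\mathcal E\ll1$ and $\mathcal C\asymp1$.
\end{theorem}

The proof needs a uniform formula for the moments, off the unit circle, of the analogue $\mathcal Z_A$ of Hardy's function.

\begin{theorem}
If $\min(k,N)\to\infty$, then uniformly for $u\ge0$,
\[
\int_{U(N)}|\mathcal Z_A(e^u)|^{2k}dA_N\sim\Psi(s)M_0(u).
\]
\end{theorem}

For the leading coefficients we obtain the following.

\begin{theorem}
Let $\chi=\frac n{2k}+\frac14$ if $k\le\frac23n$, and $\chi=\sqrt{1+2n/k}-1$ otherwise. Put $s=(k^2/2)^{1/3}(\chi^2-1)$. As $n+k\to\infty$,
\[
b_{k,n}\sim\mathcal C\,\Psi(s)e^{2k\mathcal E}\Big(\frac nV\Big)^k\times
\begin{cases}
e^{k^2}(2n+k)^{-k^2}\big(1+\frac k{2n}\big)^{-2kn},&k\le\frac23n,\\[3pt]
e^{k^2(3-\chi^2)/2}(4k)^{-k^2}\big(\frac{2+\chi}4\big)^{2kn},&k\ge\frac23n.
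\end{cases}
\]
Here \eqref{V}--\eqref{C} are evaluated at $p=t=0$, $q=1$, $\nu=n$, $\rho=\min(\chi^2,1)$ and
\[
Q_2=\tfrac k4(\rho^2-2\rho),\quad Q_3=\tfrac k8(2\rho^3-3\rho^2),\quad Q_4=\tfrac k{16}(5\rho^4-8\rho^3+2\rho^2).
\]
\end{theorem}

Remarks:
\begin{enumerate}
\item If $k\to\infty$ and $n/k\to x$, then $k^{-2}\log b_{k,n}+\log k$ tends to a function whose derivative is $2\log(x/2\chi)$. Its third derivative jumps at $x=3/2$. The factor $\Psi(s)$ describes the window $k=\frac23n+O(n^{1/3})$. By the conjectures of [CRS], [KW] and [AGKW], the $b_{k,n}$ are also the random matrix factors in the moments of $\zeta^{(n)}$.

\item Formulas for $b_{k,n}$ with $k$ an integer are given in [Bar], [KW] and [GMS], as sums or integrals whose size grows with $k$ and $n$. Real exponents were first treated, for $\mathcal Z_A'$, in [AKW]. For growing order, Conrey [Con] found the asymptotics of the constant in the fourth moment of $\zeta^{(n)}$. For growing exponent there is a numerical observation about $b_k$ in [CRS].

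\item Parts of Theorem 2 are known. For $k$ proportional to $N$ and fixed $u\ne u_c$, see Byun, Charlier, Moreillon and Simm [BCMS]. For integers $k$ proportional to $N$, the critical window corresponds to Johansson's theorem on last passage percolation [J2]. Fixed $k$ is treated in [CIK]. We need all ratios $k/N$ and all $u$ at once.

\item The integral in Theorem 2 is known to be a Painlev\'e VI tau-function [FW], [DS], and Lemma 3 derives the form of the equation that we use. Bounding exponential moments through the rank of a commutator is an idea from [BD]. Integration by parts gives central limit theorems in [J1] and moment bounds in [Cha].

\item We do not give a rate of convergence, and we do not treat the derivatives of $\mathcal Z_A$.
\end{enumerate}

\section{Notation}

The eigenvalues of $A\in U(N)$ are $e^{i\theta_1},\dots,e^{i\theta_N}$, and $dA_N$ is Haar probability measure. A sum or product without an index runs over the eigenangles. We put
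\[
\Lambda_A(z)=\prod(1-ze^{-i\theta}),\qquad F(w)=\mathcal Z_A(e^w)=\prod2i\sinh\tfrac{w-i\theta}2,
\]
so that $|\Lambda_A(e^w)|=e^{N\Re w/2}|F(w)|$. Let $M(u)$ be the integral in Theorem 2, and put
\[
\Theta=M/M_0,\qquad y=M'/(2kM),\qquad \omega=k/\sinh u.
\]
The function $y_0$ is increasing and $C^1$. Below and above $u_c$ it equals, respectively,
\[
y_-=\frac{N(N+2k)t}{4k}=\frac{\omega R}2,\qquad y_+=\frac{N+k-k\coth u}2.
\]

For $u>0$, the symbols $\E$, $\mathbb P$ and $\|\cdot\|_m$ refer to the probability measure $|F(u)|^{2k}dA_N/M(u)$, which is invariant under $\theta\mapsto-\theta$. Covariance is bilinear, and $\Var X=\Cov(X,\overline X)$. Let
\[
\gamma=\frac t{t-i\tan(\theta/2)},\qquad g=\Re\gamma=|\gamma|^2,\qquad \partial=\frac{\sinh u}2\frac d{d\theta}.
\]
We use the identities
\begin{gather*}
\coth\tfrac{u-i\theta}2=t+\frac{2\gamma}{\sinh u},\qquad \frac{e^u-1}{e^u-e^{i\theta}}=t+(1-t)\gamma,\qquad \gamma^2=2g\gamma-g,\\
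(\Im\gamma)^2=g(1-g),\quad \partial g=-(\sigma+g)\Im\gamma,\quad \partial\Im\gamma=(\sigma+g)(g-\tfrac12).
\end{gather*}
For $m\ge1$, $\Re\gamma^m$ is a polynomial in $g$ of degree $m$ with no constant term.

Put $H=y_0\sinh u$ and $g_*=1-\rho/2+H/k$, so that $g_*=1$ for $u\le u_c$. The equilibrium measure of the eigenangles is
\[
d\mu=\frac\omega\pi(g_*-g)\sqrt{\frac{\max(\rho-g,0)}{1-g}}\;d\theta.
\]
We write
\[
\Gamma_m=\sum\gamma^m,\quad I=\Im\Gamma_1,\quad \hat G_m=\sum g^m,\quad G_m=\int g^md\mu,\quad X_m=\hat G_m-G_m.
\]

Let $d=t+(1-t)\gamma-p$ and $Q_r=\int d^{\,r}d\mu$. These are real, elementary integrals. Define
\begin{gather}
V=\nu-Q_2,\quad V_3=\nu(p-q)+Q_3,\quad V_4=\nu(1-3pq)-Q_4,\label{V}\\
\mathcal E=\frac{1-pq}{12\nu}-\frac{1-3pq}V+\frac{4(p-q)V_3+3V_4}{4V^2}-\frac{5V_3^2}{6V^3},\\
\lambda=\frac{k\rho(1-t)^2}{4V},\quad \vartheta=2\rho-1+\frac2{1-t}\Big(t-p+\frac{Q_3+(p-q)Q_2}V\Big),\\
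\mathcal C=\frac1{\sqrt{(1+\lambda\rho)(1-2\lambda+\lambda\rho)}}\exp\Big(\frac{\lambda^2\vartheta^2}{1+\lambda\rho}+\frac{\lambda^2\rho^2}2\Big).\label{C}
\end{gather}

We quote the following results. With $G$ the Barnes function, [KS] gives
\begin{equation}\label{KS}
M(0)=\frac{G(1+k)^2G(1+N)G(1+N+2k)}{G(1+2k)G(1+N+k)^2}.
\end{equation}
By [HM], the equation $\mathsf q''=s\mathsf q+2\mathsf q^3$ has exactly one real solution that tends to $0$ at $+\infty$ and is asymptotic to $\sqrt{-s/2}$ at $-\infty$. It is asymptotic to $\mathrm{Ai}(s)$ at $+\infty$, and $F_2(s)=\exp(-\int_s^\infty(x-s)\mathsf q(x)^2dx)$. By [TW], [DIK] and [BBD],
\begin{equation}\label{tail}
(\log\Psi)'(s)\ll\frac1{1+|s|},\qquad \Psi(s)\sim2^{1/24}e^{\zeta'(-1)}|s|^{-1/8}\quad(s\to-\infty).
\end{equation}
The letters $c$ and $C$ denote small and large positive constants.

\section{Lemmas}

The plan is to compare $\Lambda_A^{(n)}(1)$ with $\Lambda_A(e^u)$ by Cauchy's formula, and then to average their ratio with respect to $\E$. The first four lemmas describe $\E$, and the fifth describes the ratio.

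\begin{lemma}
Let $\phi$ be real with Lipschitz constant $L$, and let $X=\sum\phi(\gamma)$. Then
\[
\Var X\le L^2\Var\Gamma_1\le L^2/4,\qquad \E e^{\ell(X-\E X)}\le e^{\ell^2L^2/8}\quad(\ell\in\mathbb R).
\]
Put $b=1-2\gamma$, $\Pi=\prod b$, $\Sigma=\sum b$ and $\alpha=\E\Pi$. Then $0<\alpha\le1$, $\Var\Sigma=1-\alpha^2$, and
\[
\Cov(\Pi,\Sigma)\Cov(\Pi,\overline\Sigma)=(1-\alpha^2)\Cov(\Sigma,\Sigma).
\]
\end{lemma}

\noindent{\bf Proof.}
Weight Haar measure by $\prod W(\theta)$, where $W$ is positive and continuous. Let $P$ be the projection in $L^2(Wd\theta)$ onto polynomials in $e^{i\theta}$ of degree less than $N$. By Heine's formula, the mean of $\prod f$ is $\det(PfP)$. Hence the variance of $\sum f$ is
\[
\|(1-P)fP\|_{HS}^2=\tfrac12\iint|f(\theta)-f(\theta')|^2|P(\theta,\theta')|^2,
\]
the integrals being against $W$. With $a=e^{-u}$ we have $b=(a-e^{i\theta})/(1-ae^{i\theta})$. So $B=(1-P)bP$ has norm at most $1$ and rank at most $1$, and the variance bounds follow for every $W$. The second derivative of $\log\E e^{\ell X}$ is such a variance, which gives the exponential bound.

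Now take $W=|1-ae^{i\theta}|^{2k}$. In the variables $b$, our measure is Haar measure weighted by $\prod|1-ab|^{-2(N+k)}$. By the Cauchy identity and the hook-content formula, $\prod(1-ab)^{-N-k}$ has positive coefficients in the Schur basis. Multiplication by $\Pi$ sends Schur polynomials to Schur polynomials, so $\alpha>0$ by orthonormality.

Both $P$ and $b$ preserve the real space of functions with $f(-\theta)=\overline{f(\theta)}$, and we work there. Put $T=PbP$, $C=Pb(1-P)$ and $r=1-\alpha^2$. Then $\det T=\alpha$ and $T^*T+B^*B=TT^*+CC^*=1$. So the singular values of $T$ are $1,\dots,1,\alpha$, and there are unit vectors $e,f$ with
\[
B^*B=ree^*,\qquad CC^*=rff^*,\qquad (\adj T)f=e.
\]
It follows that $\Var\Sigma=r$, and that $CB=xfe^*$ for some real $x$. Also $\Cov(\Sigma,\Sigma)=\Tr CB=x\,e^*f$. Differentiating Heine's formula for $b+zb^2$ and for $b+z$ at $z=0$ gives
\[
\Cov(\Pi,\Sigma)=\Tr(\adj T\cdot CB)=x,\qquad \Cov(\Pi,\overline\Sigma)=\Tr(\adj T\cdot CC^*)=r\,f^*e.
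\]
This proves the last identity. \qed

\begin{lemma}
For $m\ge0$ let
\[
\mathcal A_m=\sum_{j+l=m-1}\big(\sigma\Gamma_j\Gamma_l-2\sigma\Gamma_{j+1}\Gamma_l-\Gamma_{j+1}\Gamma_{l+1}\big)+k\sum\gamma^m(\gamma-\overline\gamma).
\]
Then $\E[\mathcal A_m\Phi]=-2i\,\E\sum\gamma^m\partial\Phi$ for every smooth function $\Phi$ of the eigenangles. In particular,
\begin{equation}\label{S0}
k\,\E[I\Phi]=-\E\sum\partial\Phi.
\end{equation}
If $\Phi$ is a smooth function of the $g$'s, then
\begin{equation}\label{S1}
\E[\mathcal A\Phi]=2\,\E\sum(\sigma+g)g(1-g)\frac{\partial\Phi}{\partial g},
\end{equation}
where $\mathcal A=-\Re\mathcal A_1=2k(\hat G_1-\hat G_2)+\hat G_1^2-I^2+2N\sigma\hat G_1-N^2\sigma$.
\end{lemma}

\noindent{\bf Proof.}
Integrate by parts in Weyl's formula, using $\partial\log|F(u)|^{2k}=k\Im\gamma$ and
\[
\tfrac12\sinh u\,(\gamma-\gamma')\cot\tfrac{\theta-\theta'}2=-i\big(\sigma-\sigma(\gamma+\gamma')-\gamma\gamma'\big),
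\]
where $\gamma'=\gamma(\theta')$. The terms $\partial\gamma^m$ supply the diagonal of the double sum. \qed

\begin{lemma}
Regard $\alpha$ and $r=1-\alpha^2$ as functions of $u$. Then
\begin{equation}\label{ode}
ky'=\tfrac12\omega^2r,\qquad \alpha'^2=\Delta(y,r),
\end{equation}
where $\Delta(y,r)=4y^2+r\big(4ky\coth u-N(N+2k)\big)+\omega^2r^2$. Moreover $y\ge y_0$, the function $\Theta$ increases to $1$, and
\begin{equation}\label{ric}
|\alpha'|\ge\omega|\alpha^2-1+\rho|.
\end{equation}
For $u>u_c$, with $\tau=(4y_+^2-\omega^2)^{1/2}$,
\begin{equation}\label{weak}
\alpha'\le-\tau\alpha,\qquad k(y-y_0)\le\frac{\omega^2\alpha^2}{4\tau},\qquad -\log\Theta\le\frac{\omega^2\alpha^2}{4\tau^2}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $h=F'/F$. At $w=u$ we have $h=(N\cosh u-\Sigma)/(2\sinh u)$ and $\E h=y>0$. Put $v=\Var h$ and $v_2=\Cov(h,h)$.

By rotation invariance, the Haar averages of $|F(w)|^{2k}$ and $|F(w)|^{2k}\overline{F(w)}/F(w)$ depend only on $u=\Re w$. They equal $M$ and $M\alpha$. On them, both $\partial/\partial w$ and $\partial/\partial\overline w$ act as $\frac12d/du$. The second derivatives of the first average give $y'=2kv$ and $\E h'=k(v-v_2)$. The first derivatives of the second give
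\[
(k-1)\Cov(\Pi,h)=\tfrac12\alpha'+y\alpha,\qquad (k+1)\Cov(\Pi,\overline h)=\tfrac12\alpha'-y\alpha.
\]
So Lemma 1 shows that $k^2v=\omega^2r/4$ and $(k^2-1)rv_2=\alpha'^2/4-y^2\alpha^2$. In terms of $h$, the equation $\E\mathcal A=0$ reads
\[
k\,\E h'+y^2+v_2+ky\coth u=N(N+2k)/4.
\]
Eliminating $v$, $v_2$ and $\E h'$ gives \eqref{ode}.

The polynomial $\Delta$ increases with $y>0$, and
\begin{equation}\label{fact}
\Delta(y_-,r)=\omega^2(r-R)^2,\qquad \Delta(y_+,r)=(4y_+^2-\omega^2)\alpha^2+\omega^2\alpha^4.
\end{equation}
As $u\to\infty$, both $y$ and $y_+$ tend to $N/2$, and $\Theta\to1$. Hence
\[
k(y-y_+)=\tfrac12\int_u^\infty\omega^2\alpha^2\ge0.
\]
If $y-y_-$ were negative somewhere in $(0,u_c)$, it would have a negative interior minimum. There $y'=y_-'$, so $r=R$ and $\alpha'^2<\Delta(y_-,R)=0$, which is impossible. Thus $y\ge y_0$ and $\Theta$ increases. Now \eqref{fact} gives \eqref{ric}, and gives $|\alpha'|\ge\tau\alpha$ for $u>u_c$. There $\alpha'<0$, because $\alpha$ is bounded. Since $\tau$ increases and $\omega$ decreases, two integrations complete \eqref{weak}. \qed

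\begin{lemma}
The measure $\mu$ has mass $N$, and $G_1=H-N\sigma$. Each $\mathcal A_m$ vanishes when sums over the eigenangles are replaced by integrals against $\mu$. The integrals of
\[
\tfrac12-g,\qquad g(1-g),\qquad g(1-g)(2g-\rho)
\]
against $(\sigma+g)d\mu$ are $k\rho(2-\rho)/8$, $k\rho^2(g_*-\rho/2)/8$ and $-k\rho^4/64$.
\end{lemma}

\noindent{\bf Proof.}
Put $T=\tanh(w/2)$. For $u\ge u_c$ and $u\le u_c$ respectively, let $h_0(w)$ be
\[
\frac{N+k}2-\frac k2\coth\frac{w+u}2,\qquad \frac{k(1-t^2)T}{2(T^2-t^2)}\Big(\sqrt{1-\rho+\rho T^2/t^2}-1\Big).
\]
This function is bounded, holomorphic and $2\pi i$-periodic in $\Re w>0$, and $\Re h_0(i\theta)=\pi\,d\mu/d\theta$. Therefore $h_0(w)=\frac12\int\coth\frac{w-i\theta}2d\mu$. The values $h_0(\infty)=N/2$ and $h_0(u)=y_0$ give the first two claims.

On the support of $\mu$ we have $\Im h_0(i\theta)=\omega\Im\gamma$. In other words, the principal value of $\int\cot\frac{\theta-\theta'}2d\mu(\theta')$ is $-2\omega\Im\gamma$. Integrating against $\gamma^md\mu$ and symmetrizing gives $\mathcal A_m=0$. Finally, the image of $(\sigma+g)d\mu$ under $g$ is
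\begin{equation}\label{image}
\frac k\pi\,\frac{g_*-g}{1-g}\sqrt{\frac{\rho-g}g}\,dg\qquad(0<g<\rho).
\end{equation}
Since $g_*=1$ or $\rho=1$, the three integrals are beta integrals. \qed

\medskip
For the rest of this section $u$ solves \eqref{saddle}, which says that $n=Nt+(1-t)G_1$. Put
\[
K=n/q,\qquad \eps=K/k,\qquad \beta=t(N-n),\qquad \chi=\frac{Nt}{k(1-t)}.
\]
Then $u\le u_c$ exactly when $\chi\le1$, and
\begin{equation}\label{G1}
G_1=\frac{Nt\psi}{1+t},\qquad \psi=\begin{cases}\chi/2,&\chi\le1,\\ 1-1/(2\chi),&\chi\ge1.\end{cases}
\end{equation}
Hence $t\le p\le2t$ and $q\le1-t\le2q$, and
\begin{gather*}
\beta\asymp\nu=Kq^2,\qquad N\sinh u\asymp K,\qquad 1+\sigma\asymp1/q,\\
G_1\ll n\min(1,\eps),\qquad k\rho/2\le H\ll K,\qquad R\asymp q\eps^2+p\eps.
\end{gather*}
We also have
\begin{equation}\label{margin}
\frac{k\rho(1-t)^2}{2\beta}\le\frac{1+t}{2+t}\le\frac23.
\end{equation}
Indeed, the left side equals $\frac{t+\psi(1-t)}{1+t-t\psi}$ for $\psi\le\frac12$ and $\frac{(1-\psi)(1+t)}{1+t-t\psi}$ for $\psi\ge\frac12$, so it is largest at $\psi=\frac12$.

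Let
\[
S=\sum d=(1-t)(X_1+iI),\qquad \hat Q_r=\sum d^{\,r},\qquad \Omega=\sum|d|^2.
\]
Define $\hat V$, $\hat V_3$, $\hat V_4$ and $\hat{\mathcal E}$ by using $\hat Q_r$ in place of $Q_r$. Let $J$ be the coefficient of $x^n$ in
\[
f(x)=\frac{\Lambda_A(1+(e^u-1)x)}{\Lambda_A(e^u)}=\prod\big(1+(p+d)(x-1)\big),
\]
divided by $\binom Nnp^nq^{N-n}$. Put
\[
\mathcal L=-\frac12\log\frac{\hat V}\nu-\frac{S^2}{2\hat V}+\frac{S(\hat Q_3+(p-q)\hat Q_2)}{\hat V^2}+\hat{\mathcal E},\qquad U=\frac{|S|^2}\nu+\frac{q\Omega}{\nu^2}.
\]

\begin{lemma}
We always have $|f(e^{i\phi})|\le e^{|S\sin\phi|}$. Suppose that $|S|\le c\nu$. Then $\Omega\ll q^2(\hat G_1+G_1)\ll q\nu$ and $\Re\hat V\ge\beta-2|S|\gg\nu$. For fixed $L$ the following hold.

{\rm(a)} If $\nu$ is large, then
\[
\log|J|\le-\frac12\log\frac{\Re\hat V}\nu+\frac{(\Im S)^2}{2\Re\hat V}+O\Big(\frac{1+|S|}\nu+\frac{|S|^3}{\nu^2}\Big).
\]

{\rm(b)} If $|S|\le L$ and $\nu$ is large, then $\log J=\mathcal L+O_L(U/\nu)$.

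{\rm(c)} If $\nu\le L$ and $\delta=|S|+\sqrt\Omega+1/N$ is small, then $\log J=\mathcal L+O_L(\delta U)$.
\end{lemma}

\noindent{\bf Proof.}
Since $d=(1-t)(\gamma-G_1/N)$, we have $|d|\le2q$ and the bound for $\Omega$. For $z=p+d$ we have $\Re z-|z|^2=t(1-\Re z)\ge0$. Summing gives the bound for $\Re\hat V$, because $\sum z(1-z)=\hat V+(q-p)S$. Applying $1+x\le e^x$ to the squared modulus of each factor of $f$ gives
\begin{equation}\label{global}
|f(e^{i\phi})|\le\exp\big(-(\beta-t\Re S)(1-\cos\phi)-\Im S\sin\phi\big),
\end{equation}
where $\beta-t\Re S\ge0$.

Near $\phi=0$, the function $\log|f(e^{i\phi})|$ has derivatives $O(\nu)$. The first two at $0$ are $-\Im S$ and $-\Re\hat V+O(|S|)$. Its maximum is at $\phi=O(|S|/\nu)$, and \eqref{global} localizes Cauchy's integral. Laplace's method now gives (a).

For the other parts put $\xi=(x-1)/(q+px)$. Then $J=\langle\prod(1+d\xi)\rangle$, where $\langle\cdot\rangle$ is integration against
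\[
(1-p\xi)^{n-N-1}(1+q\xi)^{-n-1}d\xi,
\]
normalized by $\langle1\rangle=1$. If $p$ is near $\frac12$ we indent the unit circle near $x=-1$, where the weight is exponentially small. Thus $\xi$ is always bounded on the contour. Integration by parts shows that the moments $m_r=\langle\xi^r\rangle$ satisfy
\begin{equation}\label{rec}
m_1=0,\qquad (N-r)pq\,m_{r+1}=-r\big(m_{r-1}+(q-p)m_r\big).
\end{equation}
The logarithm of the integrand is
\[
(S+p-q)\xi+\tfrac12(\hat V+1-2pq)\xi^2+\tfrac13\hat V_3\xi^3+\tfrac14\hat V_4\xi^4+O(|\xi|^3+\nu|\xi|^5).
\]
So Laplace's method, with its first correction, gives $\log J=\mathcal L+O_L(\nu^{-2})$. This proves (b) unless $|S|$ and $\Omega/\nu$ are both small.

In that case define a function $\phi$ by
\[
q\Omega\,\phi(\xi)=\sum\big(\log(1+d\xi)-d\xi+\tfrac12d^2\xi^2\big)
\]
on a small fixed arc about $\xi=0$, and by $\phi=0$ elsewhere. Then $\phi\ll|\xi|^3$. Let
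\[
J(z_1,z_2,z_3)=\big\langle\exp(z_1\xi-\tfrac12\nu z_2\xi^2+\nu z_3\phi)\big\rangle.
\]
The usual bound for Weierstrass factors, used off the arc, gives
\[
J=J(S,\hat Q_2/\nu,q\Omega/\nu)+O(e^{-c\nu}q\Omega).
\]
Let $\mathcal R(z)$ be the difference between $\log J(z)$ and the corresponding $\mathcal L$. By Laplace's method it is holomorphic and $O(\nu^{-2})$ on a small fixed polydisc. At $Q_2=Q_3=Q_4=0$ we have
\begin{equation}\label{E0}
\mathcal E=0,\qquad \partial\mathcal E/\partial Q_2=1/(2\nu N).
\end{equation}
By this and \eqref{rec}, $\mathcal R$ and $\partial\mathcal R/\partial z_1$ vanish at $0$, while $\partial\mathcal R/\partial z_2=1/(2N(N-1))\ll q/\nu^2$ there. Cauchy's estimates give
\[
\mathcal R\ll\nu^{-2}(|z_1|^2+|z_2|^2+q|z_2|+|z_3|),
\]
and (b) follows.

In (c), on the whole contour,
\[
\prod(1+d\xi)=\exp\big(S\xi-\tfrac12\hat Q_2\xi^2+\tfrac13\hat Q_3\xi^3+O(q\Omega^{3/2})\big).
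\]
Expand this by \eqref{rec}, using $pq\ll1/N$. Both $\log J$ and $\mathcal L$ then equal
\[
\frac{(1+1/N)\hat Q_2-S^2}{2\nu}+\frac{p-q}{\nu^2}\Big(S\hat Q_2-\frac23\hat Q_3\Big)+\frac{\nu-3}{4\nu^3}\hat Q_2^2+O_L(\delta U). \qed
\]

\medskip
The same bounds, applied to $\mu$ with $S=0$, give $\beta\le V\ll\nu$ and $Q_r\ll q^rG_1$ for $r\ge2$. By \eqref{E0}, when $|S|\le c\nu$,
\begin{equation}\label{Elip}
\hat{\mathcal E}\ll\frac{q\Omega}{\nu^2},\qquad \hat{\mathcal E}-\mathcal E\ll\frac{q|\hat Q_2-Q_2|+|\hat Q_3-Q_3|+|\hat Q_4-Q_4|}{\nu^2}.
\end{equation}
Likewise $k\mathcal E\ll\min(1,1/\eps)$. Also $\vartheta\ll1$, and $\lambda\le\frac13$ by \eqref{margin}. Hence $\mathcal C\asymp1$.

\section{Proofs}

We take Theorem 2 first, since Theorem 1 depends on it.

\medskip
\noindent{\bf Proof of Theorem 2.}
Here $\kappa\asymp\min(k,N)\to\infty$. Let $t_c=k/(N+k)$, write $u=u_c+t_cx$, and denote $d/dx$ by a dot. Put
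\[
\varpi=t_c\omega,\quad B=t_c\coth u,\quad D=t_ck(y-y_-),\quad E=\alpha^2-1+R.
\]
By \eqref{ode} and \eqref{fact},
\begin{gather}
\dot D=-\tfrac12\varpi^2E,\qquad \dot\alpha^2=\varpi^2E^2+4D(\dot R-BE+D/k^2),\label{first}\\
\ddot\alpha=\alpha(2\varpi^2E-4BD).\label{second}
\end{gather}
To get \eqref{second}, differentiate $\alpha'^2=\Delta$. The terms from $y$ and from the explicit dependence on $u$ cancel. We may divide by $\alpha'$, because $\alpha$ is analytic and not constant.

Fix $\delta>0$. Where $\delta/2\le R\le2$ we have $\varpi\asymp\kappa$, $B\asymp1$, $\dot R=Rt_c/t\asymp1$ and $\ddot R\ll1$. At $u_c$ we have $\varpi=\kappa$ and $\dot R=1$.

Suppose first that $R\ge\delta$ and $s\le-L$, with $L$ large. Put $a=\sqrt{1-R}$ and $v=\alpha-a$, so that $\kappa a^3\asymp|s|^{3/2}$. Within distance $ca^2$ of the given point, $a$ changes by a bounded factor, $\dot a\ll1/a$ and $\ddot a\ll a^{-3}$. Since $\alpha>0$, \eqref{ric} shows that
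\[
|\dot v|\gg\kappa(a+|v|)|v|\quad\text{wherever}\quad |v|\ge C/(\kappa a^2).
\]
Starting from such a point, $|v|$ would blow up in one direction within distance $O(\log(\kappa a^3)/(\kappa a))$. This is less than $ca^2$. Hence $v\ll1/(\kappa a^2)$, and so $\dot D\ll\kappa/a$.

By the mean value theorem, $\dot\alpha\ll1/a$ at some point within distance $1/(\kappa a)$. Then \eqref{first} gives $0\le D\ll a^{-2}$ there, and therefore also at the given point. Now \eqref{second} reads
\[
\ddot v-2\varpi^2\alpha(\alpha+a)v=O(a^{-3}).
\]
The maximum principle on an interval of radius $ca^2$ gives $v\ll\kappa^{-2}a^{-5}$. Then $\ddot v\ll a^{-3}$, and by interpolation $\dot v\ll\kappa^{-1}a^{-4}$. Returning to \eqref{first}, we find
\[
\frac d{dx}\log\Theta=2D=\frac{\dot R}{8(1-R)}\big(1+O(|s|^{-3/2})\big).
\]
Thus $|s|^{1/8}\Theta$ is constant in this region, up to a factor $1+O(L^{-3/2})$.

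Next let $s$ be bounded, and put $\mathsf p=(2\kappa^2)^{1/6}\alpha/\sqrt2$. The same blow-up argument, based on \eqref{ric}, shows that $\mathsf p$ is locally bounded. Then $D\ll\kappa^{2/3}$ by \eqref{first} and the bound at $s=-L$. By \eqref{second}, subsequences of $\mathsf p$ converge locally uniformly to solutions of $\mathsf p''=s\mathsf p+2\mathsf p^3$.

Our bound for $v$ shows that any limit is asymptotic to $\sqrt{-s/2}$ at $-\infty$. The ratio $2y_+/\omega$ equals $1$ at $u_c$, and beyond $u_c$ its logarithmic derivative is at least $\coth u$. So $\tau^2/\omega^2\gg x$ for $x>0$, and \eqref{weak} shows that any limit tends to $0$ at $+\infty$. Therefore $\mathsf p\to\mathsf q$.

The second $x$-derivative of $\log\Theta$ is $-\varpi^2(\alpha^2-1+\rho)$. After rescaling to the variable $s$, it converges to $(\log\Psi)''$. At $s=L$, both $\log\Theta$ and its $s$-derivative are $O(\mathsf p(L)^2)$, by \eqref{weak}. Letting $L$ grow shows that $\Theta\to\Psi$ locally uniformly in $s$. As $\Theta$ increases to $1$, the convergence is uniform on half-lines $s\ge-L$. With the first part and \eqref{tail}, this proves the theorem for $R\ge\delta$.

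Finally, with $l(x)=\frac12x^2\log x$, the definition of $M_0$ gives
\[
\log M_0(0)=2l(k)+l(N)+l(N+2k)-l(2k)-2l(N+k).
\]
Insert in \eqref{KS} the expansion
\[
\log G(1+x)=l(x)-\tfrac34x^2+\tfrac x2\log2\pi-\tfrac1{12}\log x+\zeta'(-1)+o(1).
\]
We get $\Theta(0)\sim e^{\zeta'(-1)}\kappa^{-1/12}$, which by \eqref{tail} is the theorem at $u=0$. Since $\Theta$ is monotone, $\Theta/\Psi=1+O(\delta)+o(1)$ for $R\le\delta$. Now let $\delta\to0$. \qed

\medskip
\noindent{\bf Proof of Theorem 1.}
By the definition of $J$,
\[
\int_{U(N)}|\Lambda_A^{(n)}(1)|^{2k}dA_N=M(u)\bigg(\frac{N!\,p^nq^{N-n}e^{Nu/2}}{(N-n)!\,(e^u-1)^n}\bigg)^{2k}\E|J|^{2k}.
\]
Put $J_0=e^{\mathcal E}\sqrt{\nu/V}\asymp1$. We must show that $\Theta\sim\Psi(s)$ and $\E|J/J_0|^{2k}\sim\mathcal C$. Passing to a subsequence, we may assume that all the parameters below have limits, finite or infinite. There are three cases:
\[
\text{(I) }\eps\to\infty,\ n\to\infty;\qquad \text{(II) }\eps\ll1,\ n\to\infty;\qquad \text{(III) $n$ is fixed}.
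\]
In (II) and (III) we have $k\to\infty$, so Theorem 2 applies. In (I) we have $s\gg\min(\eps,K)\to\infty$, $\tau\sim N$ and $\omega/\tau\ll1/\eps$. So $\Theta$ and $\Psi(s)$ both tend to $1$, by \eqref{weak}.

\medskip
\noindent{\it Step 1: two generating functions.}
For $z>-1$ with $(1+z)t^2<1$, define $u'$ by $\tanh^2(u'/2)=(1+z)t^2$. Since $|F(u)|^2=(2\cosh\frac u2)^{2N}\prod(\sin^2\frac\theta2+t^2\cos^2\frac\theta2)$, we have
\begin{equation}\label{gen}
\E\prod(1+zg)^k=e^{\varphi(z)}\frac{\Theta(u')}{\Theta(u)},\qquad \varphi(0)=0,\quad \varphi'(z)=\frac{kG_1(u')}{1+z}.
\end{equation}
By \eqref{G1}, $(1+z)^2\varphi''(z)$ is the value at $u'$ of a continuous function, equal to $N^2\sigma^2/2$ below $u_c$ and to $\frac{kt(N+k)}{2(1+t)^2}-kG_1$ above it. Lemma 4, with $m=1$, gives $2kG_2=2kG_1+H^2-N^2\sigma(1+\sigma)$. Hence, in (II) and (III), for $|z|\le cq$,
\[
\varphi''(z)=k^2\rho^2/8-kG_2+O(K^2|z|/q)\ll K^2.
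\]
Theorem 2 and \eqref{tail} give
\[
|\log\Theta(u')-\log\Theta(u)|\le Cn^{2/3}|z|/q+o(1).
\]
Here we used that $\kappa\ll n$ when $R\ge\frac12$. Take $\log(1+z)=\ell/K$ and use $\log(1+zg)\ge g\log(1+z)$. This gives, in (II) and (III),
\begin{equation}\label{X1}
\E e^{\ell X_1/\eps}\ll e^{C\ell^2}\qquad(|\ell|\le cn).
\end{equation}

Next, rotation invariance gives $\E|F(u+i\phi)/F(u)|^{2k}=1$. With $T=\tan(\phi/2)$, this says that
\[
\E\prod|1+iT\coth\tfrac{u-i\theta}2|^{2k}=(1+T^2)^{kN}.
\]
Put $z=Tt/(\sigma(1+T^2t^2))$. Each squared modulus is at least $(1+T^2t^2)|1+iz\gamma|^2$. So for real $z$ with $|z|\sigma\le\frac12$,
\[
\E\prod|1+iz\gamma|^{2k}\le\exp\big(kN\sigma z^2(1+4z^2\sigma^2)\big).
\]
Since $1+iz\gamma$ never vanishes, $\log|1+iz\gamma|^2\ge-2z\Im\gamma-(1+C_L|z|)z^2g$ for $|z|\le L$. Replacing $z$ by $-z$, we get
\begin{equation}\label{rot}
\E\exp\big(2kzI-kz^2(1+C_L|z|/q)(H+X_1)\big)\le1
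\end{equation}
whenever $|z|\le L$ and $|z|\sigma\le\frac12$.

\medskip
\noindent{\it Step 2: fluctuations.}
Let $W=X_2-\rho X_1$, and let $Z_1,Z_2,Z_3$ be independent standard normal variables. We claim the following.
\begin{enumerate}
\item[(A)] For each fixed $L$, eventually $\E\exp(L(|X_1|+|X_2|)/\eps)\ll_L1$.
\item[(B)] The vector $(X_1/\eps,\,W/\eps,\,I/\sqrt\eps)$ has the same limit law as
\[
\Big(\frac{\rho Z_1}{\sqrt8\,\eps},\ \frac{\rho^2Z_2}{8\eps},\ \sqrt{\frac{\rho(2-\rho)}{8\eps}}\,Z_3\Big).
\]
\item[(C)] In (II) and (III), $\hat Q_r-Q_r=o(q^rn\eps)$ in probability, for $r=2,3,4$.
\end{enumerate}
By Lemma 4 we have $\mathcal A=2kY+X_1^2-I^2$, where
\[
Y=(1+H/k)X_1-X_2=(g_*-\rho/2)X_1-W.
\]
Also \eqref{S0}, with $\Phi=I$, gives
\begin{equation}\label{I2}
\E I^2\le(H+\E X_1)/(2k).
\end{equation}

In (I), \eqref{weak} gives $\E X_1=(y-y_0)\sinh u\to0$. Then $\E\mathcal A=0$ gives $\E X_2/\eps\to0$. So Lemma 1 proves (A) and (B), the limit being zero.

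In (III) we have $\eps\asymp1/k$ and $k\rho=2H\to0$. By \eqref{gen}, $\E\prod(1+zg)^k\sim e^{zkG_1}$ for every fixed $z>-1$. So $k\hat G_1$ has bounded exponential moments of every order. This gives (A), and it shows that $k\hat G_2\le k\hat G_1^2\to0$ in probability. The same asymptotic formula then gives $kX_1\to0$, and \eqref{I2} gives $kI^2\to0$. This proves (B).

In (II), Lemma 1 and \eqref{X1} give
\[
\|X_1^2+I^2\|_m\ll m,\qquad \|\hat G_1\|_m\ll\eps(n+m/n).
\]
Apply \eqref{S1} to $\Phi=Y^{m-1}$ with $m$ even. H\"older's inequality yields
\[
\|Y\|_m\ll\frac mk+\Big(\frac{m\|\hat G_1\|_m}{kq}\Big)^{1/2}\ll\eps\Big(\sqrt m+\frac mn\Big).
\]
With \eqref{X1}, this proves (A).

We next show that, in (II) and (III), for each fixed $m$,
\begin{equation}\label{lln}
\E|X_m|=o(n\eps).
\end{equation}
We already know this for $m=1,2$. Suppose that $\eps\to0$. Then $G_2\le\rho G_1=o(n\eps)$, which gives \eqref{lln} for all $m$. It also gives $\sum g^{3/2}=o(n\eps)$ in probability, and hence (C). Suppose instead that $\eps\asymp1$. The equation $\E\mathcal A_m=0$ expresses $k\,\E\hat G_{m+1}$ in terms of lower moments, and $\mu$ satisfies the same equation. All covariances are $O(1)$ by Lemma 1, so
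\[
k|\E X_{m+1}|\ll K\max_{j\le m}|\E X_j|+1/q.
\]
Induction and Lemma 1 give \eqref{lln} and (C).

It remains to prove (B) in (II). Put $z=\ell/K$ in \eqref{gen}, with $\ell$ fixed. The variable $k\sum\log(1+zg)-kzG_1$ is at most $\ell X_1/\eps$. It equals $\ell X_1/\eps-kz^2G_2/2+o(1)$ in probability. Hence
\[
\E e^{\ell X_1/\eps}\sim\exp\big(\ell^2\rho^2/(16\eps^2)\big),
\]
which identifies the first marginal. Now take $\Phi=\exp(i(\ell_1X_1+\ell_2W)/\eps)$ in \eqref{S1}. By \eqref{lln} and Lemma 4,
\[
\E\Big[\frac{(g_*-\rho/2)X_1-W}\eps\,\Phi\Big]=i\Big(\ell_1(g_*-\tfrac\rho2)\frac{\rho^2}{8\eps^2}-\ell_2\frac{\rho^4}{64\eps^2}\Big)\E\Phi+o(1).
\]
So any limiting characteristic function satisfies a linear first order equation whose characteristics cross the line $\ell_2=0$. The Gaussian in (B) satisfies the same equation with the same values on that line. The two therefore agree.

Finally, apply \eqref{S0} to $\Phi_1=\Phi e^{i\ell_3I/\sqrt\eps}$. The terms from $\partial\Phi$ involve odd linear statistics with Lipschitz constant $O(1/(q\eps))$. By \eqref{X1} and \eqref{I2} we have $\Var\Gamma_1\ll\eps$. So Lemma 1 shows that these terms contribute $O(1/n)$ to $\E[I\Phi_1]/\sqrt\eps$. By Lemma 4,
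\[
\E[I\Phi_1]/\sqrt\eps=i\ell_3\frac{\rho(2-\rho)}{8\eps}\E\Phi_1+o(1).
\]
Integrating in $\ell_3$ completes (B).

\medskip
\noindent{\it Step 3: the limit law of $|J/J_0|^{2k}$.}
In probability we have $S=O(1)$, $S=o(\nu)$ and $kU=O(1)$. If $\nu$ is bounded, then $\Omega\ll|S|+o(1)$. So Lemma 5(b) or (c) gives $\log J=\mathcal L+o(1/k)$.

In (I) we have $kU\to0$ and $k(\hat V-V)/\nu\to0$. Hence $|J/J_0|^{2k}\to1$, and also $\lambda\to0$.

In (II) and (III), (C) and \eqref{Elip} allow us to remove the hats in the last three terms of $\mathcal L$. For the first term, $k|\hat Q_2-Q_2|^2/\nu^2\to0$. This follows from Lemma 1 and $\Var\Gamma_1\ll\eps$ in (II), and from (C) in (III). Moreover
\[
\Re(\hat Q_2-Q_2)=(1-t)^2\big((2\rho-1-2G_1/N)X_1+2W\big).
\]
Therefore
\[
2k\log|J/J_0|=\frac{4\lambda}\rho\big(\vartheta X_1+2W-X_1^2+I^2\big)+o(1).
\]
In all three cases, then, $2k\log|J/J_0|$ has the same limit law as
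\[
\sqrt2\,\lambda\vartheta Z_1+\lambda\rho Z_2-\tfrac12\lambda\rho Z_1^2+\tfrac12\lambda(2-\rho)Z_3^2.
\]
The exponential of this variable has mean $\mathcal C$. The last two steps justify passing to expectations.

\medskip
\noindent{\it Step 4: uniform integrability when $S$ is not large.}
Fix a small $\eta>0$, and then a much smaller $c_1>0$. Let $\mathcal G$ be the event $|S|\le c_1\nu$. On $\mathcal G$, eventually,
\[
\log|J|\le-\frac12\log\frac{\Re\hat V}\nu+\frac{(\Im S)^2}{2\beta}+\eta\frac{|S|^2}\nu+C_\eta\frac{q\Omega}{\nu^2}.
\]
This follows from Lemma 5(a) when $|S|$ exceeds a large constant. Otherwise it follows from Lemma 5(b) or (c), from \eqref{Elip}, and from the inequality $-\Re(S^2/\hat V)\le(\Im S)^2/\Re\hat V$. So on $\mathcal G$,
\begin{equation}\label{dom}
2k\log\Big|\frac J{J_0}\Big|\le\frac{k(1-t)^2}\beta I^2+C\eta\frac{I^2+X_1^2}\eps+C_\eta\Big(1+\frac{|X_1|+|X_2|}\eps\Big).
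\end{equation}
On $\mathcal G$ we also have $|I|,|X_1|\le c_1n$. For $0\le x\le c_1n$,
\[
\mathbb P(|X_1|>x)\ll e^{-cx^2/\eps},\qquad \mathbb P(|I|>x,\ \mathcal G)\le2\exp\Big(-\frac{x^2}{\rho/2+\eta\eps}\Big).
\]
The first bound comes from Lemma 1 in (I), and from \eqref{X1} otherwise. The second comes from Lemma 1 if $\rho=1$. If $\rho<1$, then $H=k\rho/2$, and we use \eqref{rot} with $z=\pm x/(H+\eta K)$.

By \eqref{margin},
\[
\frac{k(1-t)^2}\beta\big(\rho/2+\eta\eps\big)\le\frac23+O(\eta).
\]
So \eqref{dom}, (A) and H\"older's inequality show that $|J/J_0|^{2k}1_{\mathcal G}$ is bounded in $L^{1+c}$. Since $\mathbb P(\mathcal G)\to1$, Step 3 shows that its mean is $\mathcal C+o(1)$.

\medskip
\noindent{\it Step 5: the complement $\mathcal B$ of $\mathcal G$.}
We show that $\E[|J/J_0|^{2k}1_{\mathcal B}]\to0$. By Lemma 5, $|J/J_0|\ll\sqrt\nu\,e^{|S|}$.

In (I), this gives $2k\log|J/J_0|\le C(X_1^2+I^2)/\eps$ on $\mathcal B$. Lemma 1 and the Cauchy--Schwarz inequality finish this case.

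In (III), (A), \eqref{rot} and the Cauchy--Schwarz inequality give $\E e^{Lk|S|}\le e^{o(k)}$ for every fixed $L$. It suffices to take $L$ large.

In (II) we use the bound
\begin{equation}\label{far}
\|f(e^{i\phi})\|_{2k}\le e^{-c\nu\phi^2}\qquad(|\phi|\le\pi).
\end{equation}
To prove it, note that the Haar $L^{2k}$ norm of $\Lambda_A(z)$ is an increasing function of $|z|$. For $|z|\ge1$, its logarithm has slope at least $N/2$ in $\log|z|$. Also
\[
\log|1+(e^u-1)e^{i\phi}|\le u-\tfrac12e^{-u}(1-e^{-u})(1-\cos\phi).
\]
The right side is non-negative, and $Ne^{-u}(1-e^{-u})\asymp\nu$. This gives \eqref{far}.

Suppose that $\nu\to\infty$. By \eqref{X1}, \eqref{rot} and the Cauchy--Schwarz inequality, $\E e^{4k\delta|S|}\ll e^{Ck\nu\delta^2}$ for small $\delta>0$. For $|\phi|\le\delta$, with $\delta$ small enough,
\[
\E[|f(e^{i\phi})|^{2k}1_{\mathcal B}]\le e^{-2k\delta c_1\nu}\,\E e^{4k\delta|S|}\ll e^{-ck\nu}.
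\]
For $|\phi|>\delta$ we use \eqref{far}. Minkowski's inequality, applied to Cauchy's integral, gives $\|J1_{\mathcal B}\|_{2k}\ll\sqrt\nu\,e^{-c\nu}\to0$.

There remains the case in which $l=N-n$ is fixed. Then $J_0\to1$, and each $1-p-d$ is $O(1/N)$. With $Z=l-S$ we have, uniformly for $|x|=1$,
\[
f(x)=x^Ne^{Z(1/x-1)+o(1)},\qquad J=(Z/l)^le^{l-Z}+o(1).
\]
Choose $x$ with $\arg x=\arg Z$. Then
\[
|J|\le\big((|Z|/l)^le^{l-|Z|}+o(1)\big)|f(x)|.
\]
On $\mathcal B$, either the first factor is at most $1-c$, or $|\arg x|\ge c$. Replace $x$ by the nearest point of a fixed, sufficiently fine, finite grid on the circle. Summing \eqref{far} over the grid gives $\E[|J|^{2k}1_{\mathcal B}]\ll e^{-ck}$. This proves Theorem 1. \qed

\medskip
\noindent{\bf Proof of Theorem 3.}
Let $N\to\infty$ with $k$ and $n$ fixed. By \eqref{saddle}, $Nu\to2k\chi$, with $\chi$ as in the statement. Hence $R\to\chi^2$, and also $\kappa\to k/2$. The limits of the $Q_r$ follow from \eqref{image} and
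\[
\Re\gamma^2=2g^2-g,\quad \Re\gamma^3=4g^3-3g^2,\quad \Re\gamma^4=8g^4-8g^3+g^2.
\]
So $N^{-k^2-2kn}$ times the right side of Theorem 1 tends to the right side of Theorem 3. Now take any sequence with $n+k\to\infty$, and apply Theorem 1 with $N$ growing sufficiently fast. \qed

\section{Evaluation in two special cases}

The constants can be compared with two direct calculations.

For $k=1$ we have $b_{1,n}=1/(2n+1)$. In Theorem 3, the logarithms of $\mathcal C$, of $e^{2\mathcal E}$, and of $2n+1$ times the remaining factors are
\[
\frac{12}{96n^2},\qquad -\frac7{96n^2},\qquad -\frac5{96n^2},
\]
up to $O(n^{-3})$. These three terms cancel.

If $k\to\infty$ with $n$ and $N$ fixed, Laplace's method at $A=-\mathrm{Id}$ gives
\[
\Big(\frac{2^n(N-n)!}{N!}\Big)^{2k}\frac1{M(0)}\int_{U(N)}|\Lambda_A^{(n)}(1)|^{2k}dA_N\to\frac1{\sqrt q}\Big(1-\frac{n(n-1)}{N(N-1)}\Big)^{-\frac{N^2-1}2}.
\]
In this limit $\lambda=p/(2+2p)$, and Theorems 1 and 2 give
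\[
(1-p^2)^{-N^2/2}\sqrt{1+p}\;e^{\lambda^2-(N+1)\lambda}.
\]
The two expressions are asymptotically equal as $N\to\infty$, uniformly in $n$.

\begin{thebibliography}{AGKW}
\bibitem[AGKW]{AGKW} T. Assiotis, M.A. Gunes, J.P. Keating and F. Wei, Exchangeable arrays and integrable systems for characteristic polynomials of random matrices, arXiv:2407.19233.
\bibitem[AKW]{AKW} T. Assiotis, J.P. Keating and J. Warren, On the joint moments of the characteristic polynomials of random unitary matrices, arXiv:2005.13961.
\bibitem[BBD]{BBD} J. Baik, R. Buckingham and J. DiFranco, Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function, Comm. Math. Phys. 280 (2008).
\bibitem[Bar]{Bar} Y. Barhoumi-Andr\'eani, A new approach to the characteristic polynomial of a random unitary matrix, arXiv:2011.02465.
\bibitem[BD]{BD} J. Breuer and M. Duits, The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles, Adv. Math. 265 (2014).
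\bibitem[BCMS]{BCMS} S.-S. Byun, C. Charlier, P. Moreillon and N. Simm, Precise large deviations in geometric last passage percolation, arXiv:2510.17470.
\bibitem[Cha]{Cha} S. Chatterjee, Stein's method for concentration inequalities, Probab. Theory Related Fields 138 (2007).
\bibitem[CIK]{CIK} T. Claeys, A. Its and I. Krasovsky, Emergence of a singularity for Toeplitz determinants and Painlev\'e V, Duke Math. J. 160 (2011).
\bibitem[Con]{Con} J.B. Conrey, The fourth moment of derivatives of the Riemann zeta-function, Quart. J. Math. 39 (1988).
\bibitem[CRS]{CRS} J.B. Conrey, M.O. Rubinstein and N.C. Snaith, Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function, Comm. Math. Phys. 267 (2006).
\bibitem[DS]{DS} A. Dea\~no and N. Simm, Characteristic polynomials of complex random matrices and Painlev\'e transcendents, arXiv:1909.06334.
\bibitem[DIK]{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of the Airy-kernel determinant, Comm. Math. Phys. 278 (2008).
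\bibitem[FW]{FW} P.J. Forrester and N.S. Witte, Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PVI, the JUE, CyUE, cJUE and scaled limits, Nagoya Math. J. 174 (2004).
\bibitem[GMS]{GMS} A. Grover, F. Mezzadri and N. Simm, Higher order derivative moments of CUE characteristic polynomials and the Riemann zeta function, arXiv:2604.03051.
\bibitem[HM]{HM} S.P. Hastings and J.B. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, Arch. Rational Mech. Anal. 73 (1980).
\bibitem[J1]{J1} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, Duke Math. J. 91 (1998).
\bibitem[J2]{J2} K. Johansson, Shape fluctuations and random matrices, Comm. Math. Phys. 209 (2000).
\bibitem[KS]{KS} J.P. Keating and N.C. Snaith, Random matrix theory and $\zeta(1/2+it)$, Comm. Math. Phys. 214 (2000).
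\bibitem[KW]{KW} J.P. Keating and F. Wei, Joint moments of higher order derivatives of CUE characteristic polynomials I: asymptotic formulae, arXiv:2307.01625.
\bibitem[TW]{TW} C.A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994).
\end{thebibliography}

\end{document}
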